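\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Long repetitions in ternary and quaternary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The generalized repetition threshold $R(k,\ell)$ is the infimum of the numbers $\alpha$ for which some infinite word over $k$ letters has no repetition of period at least $\ell$ and exponent greater than $\alpha$. We determine its asymptotic behaviour over three and four letters: $R(3,\ell)=1+(2+o(1))/\ell$ and $R(4,\ell)=1+1/(\ell+O(1))$.
\end{abstract}

\section{Introduction}

We follow the terminology of~\cite{Lothaire}, and write $\Sigma_k=\{0,1,\ldots,k-1\}$. A word of length $p+m$ having period $p$, where $m\geq1$, is a \emph{repetition} of period $p$ and exponent $1+m/p$. The period need not be the least one. For example, \texttt{underground} is a repetition of period $8$ and exponent $11/8$. Dejean~\cite{Dejean} asked for the least bound on exponents that an infinite word over $\Sigma_k$ can satisfy. The last cases of her conjectured answer were proved by Currie and Rampersad~\cite{CR} and by Rao~\cite{Rao}.

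Pansiot~\cite{Pansiot} suggested asking the same question about long repetitions only. Ilie, Ochem, and Shallit~\cite{IS,IOS} defined the \emph{generalized repetition threshold} $R(k,\ell)$ as the infimum of all $\alpha$ such that some infinite word over $\Sigma_k$ contains no repetition of period at least $\ell$ and exponent greater than $\alpha$. They proved that $R(3,2)=3/2$, and conjectured that $R(3,\ell)=1+1/\ell$ for all $\ell\geq2$. Over four letters, the computations in~\cite{IS} point to the value $1+1/(\ell+2)$.

For general $\ell$, Fiorenzi, Ochem, and Vaslet~\cite{FOV} proved that
\[
1+\frac{1}{1+\lfloor(3\ell+2)(k-1)/4\rfloor}\leq R(k,\ell)\leq 1+O\!\left(\frac{\log\ell}{\ell}\right).
\]
(We also recall the bound $R(3,\ell)\geq1+1/\ell$ being credited to Kolpakov and Rao; we do not use it.) Rumyantsev~\cite{Rum} improved the upper bound to $1+c/(k\ell)$, with an unspecified constant $c$. These results give the order of magnitude of $R(k,\ell)-1$, but leave the following problem open.

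\begin{problem}\label{prob}
Does $\ell\,(R(k,\ell)-1)$ converge as $\ell\to\infty$, and if so, to what?
\end{problem}

We solve Problem~\ref{prob} for three letters and for four letters.

\begin{theorem}\label{three}
We have $\lim_{\ell\to\infty}\ell\,(R(3,\ell)-1)=2$.
\end{theorem}

\begin{theorem}\label{four}
For every $\ell\geq120$, we have
\[
1+\frac1{\ell+60}\leq R(4,\ell)\leq 1+\frac1{\ell-11}.
\]
\end{theorem}

So the conjectured value of $R(3,\ell)-1$ is asymptotically half of the true one, while the value suggested for $R(4,\ell)$ is correct up to a bounded term in the denominator. None of the proofs needs a computer.

Our constructions resemble those by which Mol, Rampersad, and Shallit~\cite{MRS} build extremal $\beta$-free words. They code a word by a synchronizing morphism, so that a long repetition descends to the word being coded, as in Ochem's lemma~\cite{Ochem}. At the two ends, where the coding is broken, they place a short factor that occurs nowhere in the interior. This factor pins down any repetition passing through it. We break the coding about every $\ell$ letters, and place such a factor at every break. Borrowing their term, we call it an earmark. Blocks of length about $\ell$ also appear in~\cite{Rum}, where their contents come from the local lemma. We fill them instead with images of mechanical words (see~\cite[Chapter~2]{Lothaire}) of varying slope. The ternary lower bound requires a separate argument, in which we pass to a limit.

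It is convenient to work with distances rather than exponents.

\begin{definition}
An infinite word is \emph{$(\ell,d)$-spaced} if, whenever a nonempty word $f$ has two occurrences at distance $p\geq\ell$, we have $p\geq d|f|$.
\end{definition}

Two such occurrences span a repetition of period $p$ and exponent $1+|f|/p$, and every repetition arises in this way. Hence $R(k,\ell)$ is the infimum of $1+1/d$ over all $d$ admitting an $(\ell,d)$-spaced word over $\Sigma_k$.

Section~\ref{blocks} describes the general construction. The upper and lower bounds of Theorem~\ref{three} are proved in Sections~\ref{upper} and~\ref{lower}, and Theorem~\ref{four} is proved in Section~\ref{quat}. We end with some open problems.

\section{Words built from blocks}\label{blocks}

Fix $\ell\geq120$, and let $\varphi=(\sqrt5-1)/2$. Both of our words have the form
\[
\mathbf x=b_0B_0\,b_1B_1\,b_2B_2\cdots,
\]
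where $B_j$ is a word over two letters $a_j\neq b_j$. We call $b_jB_j$ a \emph{block}, with \emph{separator} $b_j$ and \emph{core} $B_j$.

A \emph{code} is a pair $(u_0,u_1)$ of words over $\{a,b\}$, called \emph{bricks}. Our bricks begin with $a$, end with $b$, and have length at most $8$. A \emph{class} is a partition of $[0,1)$ into half-open intervals, each equipped with a code and with an increasing affine map $g$ from the interval into $[0,1)$. The slope $\kappa$ of $g$ is the \emph{weight} of both bricks of that code.

Each block is assigned a class. The class and the letters $a_j,b_j$ depend only on $j$ modulo some integer $N$. For some fixed integer $j_0$, we put
\[
\theta_j=\lfloor(j+j_0)/N\rfloor\,\varphi\bmod1.
\]
Block $j$ uses the code and the map $g$ of the interval containing $\theta_j$, with $a=a_j$ and $b=b_j$. We require the following condition.
\begin{itemize}
\item[(H)] If $N$ divides $j+j_0$, then all intervals in the classes of blocks $j-1$ and $j$ have length at most $1/2$.
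\end{itemize}

The bricks are chosen using a single running sum $S$, which starts at $0$ and is never reset. To write a brick in block $j$, add $g(\theta_j)$ to $S$. Write $u_1$ if $\lfloor S\rfloor$ has increased, and $u_0$ otherwise. Each core is ended at a point where
\[
\ell-11\leq|B_j|\leq\ell-3.
\]

Let $W_j$ be the longest factor of $\mathbf x$ that contains the core $B_j$ and uses only the letters $a_j,b_j$. In both constructions, $W_j$ extends $B_j$ by at most two letters on the left and one on the right, and $W_j$ is a factor of a product of bricks of its code. In particular, $|W_j|\leq\ell$. An \emph{earmark} is a factor consisting of three distinct letters. Every earmark will contain a separator.

Consider two occurrences of a word $f$, with $|f|\geq2$, at distance $p\geq\ell$. The pair is \emph{inner with shift $i$} if the occurrences lie in $W_j$ and $W_{j+i}$ for some $j$; necessarily $i\geq1$. It is \emph{anchored with shift $i$} if, for some $j$, the separators $b_j$ and $b_{j+i}$ occupy the same position of $f$. Blocks have length at least $\ell-10$, so
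\begin{equation}\label{dist}
p\geq(i-1)(\ell-10)\ \text{ (inner)},\qquad p\geq i(\ell-10)\ \text{ (anchored)}.
\end{equation}

Suppose now that the shift is $N\rho$, so that corresponding blocks have the same letters and the same class. A \emph{cut} is a boundary between two bricks or an end of a core. In the anchored case, start at the two aligned separators. In the inner case, assume that some point of $f$ is a cut in both occurrences, and start there. Move outwards in both directions, pairing off bricks for as long as they are the same brick of the same code. In the anchored case, step over a separator whenever both copies reach one together. In the inner case, stay within the two cores. The pairing is allowed to run past the ends of $f$.

Let $L$ be the total length of the paired bricks in one copy. The letters of $f$ lying beyond the paired bricks and the crossed separators form a left and a right \emph{overhang}, of total length $o$. An overhang starts where the two copies continue with different bricks, or where a core $B_j$ ends. In the latter case it stays inside $W_j$. Every core has more than $100$ letters, so at most $1+\lfloor L/100\rfloor$ separators are crossed. Thus
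\begin{equation}\label{len}
|f|\leq L+o\ \text{ (inner)},\qquad |f|\leq L+\lfloor L/100\rfloor+1+o\ \text{ (anchored)}.
\end{equation}
The next lemma plays the role of Ochem's lemma.

\begin{lemma}\label{transfer}
The total weight of the paired bricks in one copy is less than $4.48\rho+1$. If $\rho=1$, it is less than $5.24$.
\end{lemma}

\begin{proof}
For each block $j$ containing paired bricks of the first copy, let $\Delta_j=\theta_{j+N\rho}-\theta_j$. Then $\Delta_j\equiv\rho\varphi\pmod1$. The values $\Delta_{j-1}$ and $\Delta_j$ can differ only if $N$ divides $j+j_0$. But paired bricks come from the same interval, so in that case (H) gives $|\Delta_{j-1}|,|\Delta_j|<1/2$, and the two values are equal anyway. So all the $\Delta_j$ have a common value $\Delta$. We have $|\Delta|\geq\|\rho\varphi\|$, where $\|\cdot\|$ is the distance to the nearest integer.

Along consecutive bricks, the number of bricks $u_1$ differs from the increase in $S$ by less than $1$. So the increases in $S$ along the two copies differ by less than $2$. If the total weight is $K$, then they differ by exactly $K|\Delta|$. Hence $K<2/\|\rho\varphi\|$.

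For $\rho=1$, we have $2/(1-\varphi)<5.24$. In general, let $n$ be the integer nearest to $\rho\varphi$. The number $(n-\rho\varphi)(n+\rho/\varphi)=n^2+n\rho-\rho^2$ is a nonzero integer. Therefore $1/\|\rho\varphi\|\leq n+\rho/\varphi\leq\sqrt5\,\rho+1/2$.
\end{proof}

\section{Avoiding long repetitions over three letters}\label{upper}

\begin{proposition}\label{up3}
For every $\ell\geq120$, there is an $(\ell,(\ell-11)/2)$-spaced word over $\Sigma_3$.
\end{proposition}

Let $a_j=-j\bmod3$ and $b_j=(1-j)\bmod3$, so that $b_{j+1}=a_j$. Block $j$ has class $\lfloor j/3\rfloor\bmod5$, as defined in Table~\ref{classes}. Take $N=15$ and $j_0=8$. Then (H) holds, since blocks $6$ and $7$ have class $2$.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c|c}
class & interval & code & $g(\theta)$ & $\kappa$ & overhangs\\\hline
0 & $[0,1)$ & $(ab,\,aab)$ & $(1+3\theta)/4$ & $3/4$ & $2,1$\\\hline
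1 & $[0,1)$ & $(abb,\,aabb)$ & $\theta$ & $1$ & $3,1$\\\hline
2 & $[0,1/2)$ & $(a^3b,\,a^4b)$ & $2\theta$ & $2$ & $6,5$\\
  & $[1/2,1)$ & $(a^5b,\,a^6b)$ & $2\theta-1$ & $2$ &\\\hline
3 & $[0,1)$ & $(ab,\,abb)$ & $2\theta/3$ & $2/3$ & $1,2$\\\hline
4 & $[0,1/2)$ & $(a^3bb,\,a^4bb)$ & $2\theta$ & $2$ & $7,5$\\
  & $[1/2,1)$ & $(a^5bb,\,a^6bb)$ & $2\theta-1$ & $2$ &
\end{tabular}
\caption{The five classes. The last column bounds the left and right overhangs in a block of that class.}\label{classes}
\end{table}

The overhang bounds come from comparing two different bricks of a class, using the fact that every brick is preceded by $b$ and followed by $a$.

In class $0$ we have $g\geq1/4$, so any four consecutive bricks include $aab$. In class $3$ we have $g<2/3$, so any three consecutive bricks include $ab$. We end each core as late as possible subject to $|B_j|\leq\ell-3$, with the additional requirement that cores of class $0$ end with the brick $aab$ and cores of class $3$ end with the brick $ab$. This gives $|B_j|\geq\ell-11$.

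We have $W_j=b_jB_ja_j$, and consecutive words $W_j$ overlap in one letter. The earmarks are the factors $b_ja_ja_{j+1}$ centred at the separators, and such an earmark determines $j$ modulo $3$. A factor with no earmark lies in a single $W_j$.

\begin{lemma}\label{different}
Let $r$ be a positive integer not divisible by $5$. An inner pair with shift $3r$ has $|f|\leq6r-2$, and an anchored pair with shift $3r$ has $|f|\leq6r$.
\end{lemma}

\begin{proof}
Consider two words $W_j$ over the same letters $a,b$, but of different classes. Neither contains $bbb$. Each word in the second column below is missing from at least one of the two, which gives the bound on common factors. The bounds on common suffixes and prefixes are read from the first and last bricks and the same missing words.
\[
\begin{array}{c|l|c|c|c}
\text{classes}&\text{common factors avoid}&\text{factor}&\text{suffix}&\text{prefix}\\\hline
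0,1& bb,\ aba,\ aaa&4&2&4\\
1,2& bb,\ aba,\ aaa&4&2&3\\
2,3& aa,\ bb,\ bab&3&3&2\\
3,4& aa,\ aba,\ bab&4&2&2\\
4,0& bb,\ aba,\ aaa&4&2&3\\\hline
0,2& bb,\ aaa,\ bab,\ baab&5&4&3\\
1,3& aa,\ aba,\ bbabbabb&9&2&9\\
2,4& bb,\ aba,\ a^7&8&2&8\\
3,0& aa,\ bb,\ (ba)^4b&9&3&8\\
4,1& aaa,\ aba,\ bab,\ baab&6&5&3
\end{array}
\]
The upper half applies when $r\equiv\pm1\pmod5$. The lower half applies when $r\equiv\pm2\pmod5$, in which case $r\geq2$. This proves the claim for inner pairs.

For an anchored pair, $f$ is covered by a common suffix of $W_{j-1}$ and $W_{j-1+3r}$ and a common prefix of $W_j$ and $W_{j+3r}$, which overlap in one letter. In the upper half, this gives $|f|\leq3+4-1=6$. In the lower half, it gives $|f|\leq5+8-1=12$, unless the prefix involves classes $1,3$. In that case the suffix involves classes $1,3$ or $0,2$, and $|f|\leq4+9-1=12$.
\end{proof}

\begin{lemma}\label{same}
Let $\rho\geq1$. An inner pair with shift $15\rho$ has $|f|\leq30\rho-2$, and an anchored pair with shift $15\rho$ has $|f|\leq30\rho$.
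\end{lemma}

\begin{proof}
The cuts in $W_j$ are exactly the midpoints of the occurrences of $ba$. If an inner $f$ avoids $ba$, then $|f|\leq8$. Otherwise (\ref{len}) applies, with $o\leq12$. Every brick has length at most $4.5\kappa$, so Lemma~\ref{transfer} gives $L<20.2\rho+4.5$. If $\rho\geq2$, then
\[
L+12<20.2\rho+16.5\leq30\rho-2\quad\text{and}\quad 1.01L+13<20.5\rho+17.6\leq30\rho,
\]
as required.

Now let $\rho=1$. The total weight is less than $5.24$, so $L<24$ and at most one separator is crossed. Suppose first that only one class is involved. For classes $0,1,2,3,4$, there are at most $6,5,2,7,2$ paired bricks, respectively. So $L+o$ is at most $21,24,25,24,28$, respectively. Hence $|f|\leq28$ for an inner pair and $|f|\leq29$ for an anchored pair.

It remains to consider a pair anchored between a class $c$ on the left and the class $c+1\bmod5$ on the right. Table~\ref{classes} gives $o\leq8$ in all five cases. Outside class $3$, every brick has length at most $4\kappa$, so $L\leq20$ if class $3$ is not involved. If it is involved, then the other class has weight $2$. Taking $0$, $1$ or $2$ bricks of that class leaves room for at most $7$, $4$ or $1$ bricks of class $3$, so $L\leq21$. Thus $|f|\leq21+1+8=30$.
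\end{proof}

\begin{proof}[Proof of Proposition~\ref{up3}]
Let $f$ occur twice at distance $p\geq\ell$. If $|f|\leq2$, there is nothing to prove, so let $|f|\geq3$. If $f$ contains an earmark, then the pair is anchored with shift divisible by $3$. Otherwise the pair is inner, and again its shift $i$ is divisible by $3$. Indeed, if $3\nmid i$, then $W_j$ and $W_{j+i}$ have only one letter in common. It is the letter $b$ of one of them, and so its cube is not a common factor.

By Lemmas~\ref{different} and~\ref{same}, we have $|f|\leq2(i-1)$ for an inner pair with shift $i$, and $|f|\leq2i$ for an anchored one. Now apply (\ref{dist}).
\end{proof}

\section{Unavoidable long repetitions over three letters}\label{lower}

We first pass to a limit in which the unit of length is $\ell$.

\begin{definition}
A \emph{$\lambda$-profile} over $\Sigma_k$ is a family $(\mathbf y_t)_{t\in\mathbb R}$ of uniformly recurrent, non-periodic, bi-infinite words over $\Sigma_k$ with the following property: if $\mathbf y_s$ and $\mathbf y_t$ have a common factor of length $m\geq1$, then $|s-t|\notin(1,m\lambda)$.
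\end{definition}

\begin{lemma}\label{limit}
Let $\lambda>0$. If there are $(\ell,\lambda\ell)$-spaced words over $\Sigma_k$ for infinitely many $\ell$, then there is a $\lambda$-profile over $\Sigma_k$.
\end{lemma}

\begin{proof}
Choose words $f_1,f_2,\ldots$ such that, for every nonempty word $v$, infinitely many $f_i$ are powers of $v$, and such that
\[
\sum_{i\geq1}\frac{2i+1}{\lambda|f_i|}<1.
\]
In particular, $\lambda|f_i|>3$. Let $\mathbf x_\ell$ be $(\ell,\lambda\ell)$-spaced. The starting positions of $f_i$ in $\mathbf x_\ell$ fall into clusters of diameter less than $\ell$, which are at least $\lambda\ell|f_i|$ apart. So the positions within distance $i\ell$ of such a starting position have upper density at most $(2i+1)/(\lambda|f_i|)$. Hence there is a position $n_\ell\geq\ell^2$ such that, for every $i\leq\ell$, no occurrence of $f_i$ starts within distance $i\ell$ of $n_\ell$.

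Fix a nonprincipal ultrafilter on the set of these $\ell$. For $t\in\mathbb R$, let $\mathbf z_t$ be the bi-infinite limit, along this ultrafilter, of the words $\mathbf x_\ell$ centred at $n_\ell+\lfloor t\ell\rfloor$. Then $\mathbf z_t$ avoids $f_i$ for all $i>|t|+1$, so its orbit closure contains no periodic word. Let $\mathbf y_t$ be a uniformly recurrent word in this orbit closure.

If $f$ occurs in both $\mathbf y_s$ and $\mathbf y_t$, then for infinitely many $\ell$ it has two occurrences in $\mathbf x_\ell$ at distance $|s-t|\ell+O(1)$. If $|s-t|>1$, it follows that $|s-t|\geq\lambda|f|$.
\end{proof}

\begin{proposition}\label{low3}
For $\lambda>1/2$, there is no $\lambda$-profile over $\Sigma_3$.
\end{proposition}

For the rest of this section, suppose that such a profile exists, and put $\delta=2\lambda-1>0$. We call real numbers \emph{times}. A statement holds \emph{just after} $t$ if it holds on some interval $(t,t+\eta)$ with $\eta>0$, and \emph{just before} is defined similarly. The symbols $a,b,c$ denote the three letters in some order. Reversing time gives another profile, and we use this symmetry freely.

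Let $U_f$ be the closure of the set of times $t$ for which $\mathbf y_t$ contains $f$. The interval $(1,\lambda|f|)$ is open, so no two points of $U_f$ have their distance in it. In particular, if $|f|\geq2$, then every interval contained in $U_f$ has length at most $1$.

\begin{lemma}
If $\mathbf y_t$ contains $ab$, then it contains $ba$.
\end{lemma}

\begin{proof}
Otherwise, by recurrence, $\mathbf y_t$ contains $ab$, $bc$ and $ca$. Let $T$ be the set of times with this last property. If $t\in T$ and $1<|s-t|<2\lambda$, then $\mathbf y_s$ contains none of these three words. Being recurrent and non-constant, it contains all of $ba$, $cb$ and $ac$. Repeating the argument from $s$ shows that $(t-\delta,t+\delta)\subseteq T$. Hence $T=\mathbb R$, which is impossible since $T\subseteq U_{ab}$.
\end{proof}

Thus $U_{ab}=U_{ba}$. Every time lies in at least one of the closed sets $U_{01},U_{12},U_{20}$. No time $t$ lies in all three, as the times just after $t+1$ would then lie in none. We use the following terms.
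\begin{itemize}
\item A time is \emph{$ab$-pure} if $U_{ab}$ is the only one of the three sets containing it. Then $\mathbf y_t$ is a word over $\{a,b\}$. The $ab$-pure times form an open set.
\item A time in $U_{ab}\cap U_{ac}$ is an \emph{$a$-time}. All times whose distance from an $a$-time lies in $(1,2\lambda)$ are $bc$-pure.
\item A time $t$ has \emph{type $ab$} if $\mathbf y_t$ is a word over $\{a,b\}$ avoiding $bb$. Here the order of $a$ and $b$ matters. Since $\mathbf y_t$ is recurrent and not periodic, it then contains $aaba$.
\end{itemize}

\begin{lemma}\label{ends}
An $a$-time does not lie in $U_{bb}\cup U_{cc}$. Consequently, if an $a$-time is an endpoint of an interval of $ab$-pure times, then the times of the interval close to that endpoint have type $ab$.
\end{lemma}

\begin{proof}
Suppose that the $a$-time $t$ lies in $U_{bb}$, and let $1<s<2\lambda$. The times $t\pm s$ are $bc$-pure and lie outside $U_{bb}$, so both have type $cb$. Their words share the factor $ccbc$, although $1<2s<4\lambda$. The same argument applies to $U_{cc}$. The second statement follows because $U_{bb}$ is closed.
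\end{proof}

Each component of the set of pure times is an open interval of length at most $1$. It is $ab$-pure for a single pair $\{a,b\}$, and each of its endpoints is an $a$-time or a $b$-time. An $a$-time $t$ and a $b$-time $t'$ are at least $\delta$ apart, since the intervals $(t+1,t+2\lambda)$ and $(t'+1,t'+2\lambda)$ must be disjoint. Also, if $t$ is an $a$-time, then the times just after $t+1$ are $bc$-pure. So $(t,t+1]$ contains a $b$-time or a $c$-time. By symmetry, so does $[t-1,t)$.

The non-pure times therefore split into consecutive maximal groups having the same letter, indexed by $i\in\mathbb Z$. Let group $i$ consist of $c_i$-times, with minimum $p_i$ and maximum $q_i$. Then $c_{i+1}\neq c_i$, and
\begin{equation}\label{pq}
p_i\leq q_i<p_{i+1},\qquad p_{i+1}\leq p_i+1,\qquad q_{i+1}\leq q_i+1.
\end{equation}
The interval $M_i=(q_i,p_{i+1})$ is $c_ic_{i+1}$-pure. If $c_i=a$, then $[p_i,q_i]$ is disjoint from $U_{bc}$.

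\begin{lemma}\label{far}
If $i<i'$, and $M_i$ and $M_{i'}$ are pure for the same pair of letters, then $q_{i'}-p_{i+1}>1$.
\end{lemma}

\begin{proof}
Let $(q,p)$ be any one of the intervals $M_n$, where $q$ is an $a$-time and $p$ is a $b$-time. Since $[q,p]\subseteq U_{ab}$, the interval $(q+1,p+1]$ is disjoint from $U_{ab}$. The times just after $q+1$ are $bc$-pure, and the times just after $p+1$ are $ac$-pure. The right endpoint of the first of these two components and the left endpoint of the second both lie in $(q+1,p+1]$, so both are $c$-times. By Lemma~\ref{ends}, for every $\eta>0$ the interval $(q+1,p+1+\eta)$ contains times of both types $ca$ and $cb$. By symmetry, so does $(q-1-\eta,p-1)$.

Now let $M_i$ and $M_{i'}$ be $ab$-pure, with $q_{i'}-p_{i+1}\leq1$. The distances between points of their closures fill an interval that avoids $(1,2\lambda)$. Hence $p_{i'+1}-q_i\leq1$. Take a time of type $cb$ in $(q_i+1,p_{i+1}+1+\eta)$, and another in $(q_{i'}-1-\eta,p_{i'+1}-1)$. Their distance lies in $(1,2+2\eta)$. For small $\eta$ this is impossible, as both words contain $ccbc$ and $4\lambda>2$.
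\end{proof}

By (\ref{pq}), we have $q_{i+1}-p_{i+1}<1$, so Lemma~\ref{far} gives $c_{i+2}\neq c_i$. After renaming the letters, we have $c_i=i\bmod3$.

Let $G_{ab}\subseteq U_{aaba}$ be the closure of the set of times of type $ab$. Two points of $G_{ab}$ are at distance at most $1$ or more than $2$. So $G_{ab}$ splits into compact \emph{clusters} of diameter at most $1$, which are more than $2$ apart. Using Lemma~\ref{ends}, define
\begin{align*}
\Gamma_{2i}&=\text{the cluster of $G_{c_ic_{i+1}}$ containing $q_i$},\\
\Gamma_{2i+1}&=\text{the cluster of $G_{c_{i+1}c_i}$ containing $p_{i+1}$}.
\end{align*}
The clusters $\Gamma_n$ and $\Gamma_{n+6}$ belong to the same type. They are distinct by Lemma~\ref{far}, and $\Gamma_{n+6}$ is the later one. Put $\sigma_n=\min\Gamma_n$ and $\tau_n=\max\Gamma_n$.

\begin{lemma}\label{steps}
For every $n$, we have
\[
\sigma_{n+2}\leq\sigma_n+1,\qquad \tau_{n+2}\leq\tau_n+1,\qquad \sigma_{n+3}\leq\tau_n+1.
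\]
\end{lemma}

\begin{proof}
Write $(a,b,c)=(c_i,c_{i+1},c_{i+2})$, and let $s\in U_{ab}$ satisfy $s\geq q_i-1$. We claim that
\begin{itemize}
\item[(i)] $\sigma_{2i+2}\leq s+1$; and
\item[(ii)] if also $s\in U_{bb}$, then $\sigma_{2i+3}\leq s+1$.
\end{itemize}
The times just after $s+1$ lie outside $U_{ab}$. Since $s+1\geq q_i$ and $M_i\subseteq U_{ab}$, we have $s+1\geq p_{i+1}$. The interval $[p_{i+1},p_{i+2})$ is disjoint from $U_{ac}$. So if $s+1<p_{i+2}$, then the times just after $s+1$ are $bc$-pure.

For (i), we may assume that $s+1<q_{i+1}$, since $q_{i+1}\in\Gamma_{2i+2}$. The pure component containing the times just after $s+1$ then has its left endpoint in $[p_{i+1},s+1]$, and this endpoint is a $b$-time. It lies in $G_{bc}$ by Lemma~\ref{ends}, and it is within distance $1$ of $q_{i+1}$. So it lies in $\Gamma_{2i+2}$.

For (ii), we may assume that $s+1<p_{i+2}$, since $p_{i+2}\in\Gamma_{2i+3}$. The times just after $s+1$ are $bc$-pure and lie outside $U_{bb}$, so $s+1\in G_{cb}$. This time is within distance $1$ of $p_{i+2}$, so it lies in $\Gamma_{2i+3}$. The claim is proved.

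Applying (i) to $s=\sigma_{2i}$ and (ii) to $s=\sigma_{2i+1}$ gives the first inequality of the lemma. The second follows by reversing time.

For the third inequality with $n=2i$, let $s$ be the least point of $U_{bb}\cap[q_i,p_{i+1}]$. This set contains $p_{i+1}$ but not $q_i$. All times in $(q_i,s)$ have type $ab$, so $s\in\Gamma_{2i}$, and (ii) gives $\sigma_{2i+3}\leq s+1\leq\tau_{2i}+1$. For $n=2i+1$, apply (i) with $i+1$ in place of $i$, taking $s=p_{i+1}\leq\tau_{2i+1}$.
\end{proof}

We need one further fact about binary words.

\begin{lemma}\label{runs}
Suppose that $s$ and $t$ have type $ab$, and that $\mathbf y_s$ and $\mathbf y_t$ have no common factor of length $5$. Then one of these words contains $aaaabaaa$, and the other contains $ababaabababa$.
\end{lemma}

\begin{proof}
Each word consists of finite runs of $a$, separated by single letters $b$, and each has runs of at least two different lengths. A run of length $1$ produces the factor $ababa$, a run of length $2$ produces $baaba$, and a longer run produces $aaaba$. So one word has only runs of lengths $1$ and $2$, and all runs of the other have length at least $3$.

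The latter word has a run of length at least $4$, so it contains $aaaabaaa$, and in particular $aabaa$. Hence the former word has no two consecutive runs of length $2$. Being non-periodic, it has two consecutive runs of length $1$. So it has consecutive runs of lengths $1,2,1,1$, and these give $ababaabababa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low3}]
Put $\gamma_n=\sigma_{n+6}-\tau_n$, and call $n$ \emph{tight} if $\gamma_n\leq5/2$. By Lemma~\ref{steps},
\[
\gamma_n+\gamma_{n+1}=(\sigma_{n+6}-\tau_{n+1})+(\sigma_{n+7}-\tau_n)\leq2+3.
\]
So at least one of $n$ and $n+1$ is tight.

We claim that $n$ and $n+12$ are not both tight. Suppose that they are, and let $ab$ be the type of $\Gamma_n$. For small $\eta>0$, choose times $t_0,t_1,t_2,t_3$ of type $ab$ within distance $\eta$ of $\tau_n,\sigma_{n+6},\tau_{n+12},\sigma_{n+18}$, respectively. They are increasing, and more than $1$ apart. Since $\lambda>1/2$, tightness and Lemma~\ref{steps} give
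\begin{align*}
t_1-t_0,\ t_3-t_2&\leq5/2+2\eta<5\lambda,\\
t_2-t_1&\leq4+2\eta<8\lambda,\\
t_2-t_0,\ t_3-t_1&\leq6+2\eta<12\lambda.
\end{align*}
By the first line, Lemma~\ref{runs} applies to $t_0,t_1$ and to $t_2,t_3$. In each of these pairs, one time is assigned the factor of length $8$ and the other is assigned the factor of length $12$. By the second line, $t_1$ and $t_2$ are assigned different factors. So the factor of length $12$ is assigned to both $t_0$ and $t_2$, or to both $t_1$ and $t_3$. This contradicts the third line, and proves the claim.

Now if $n$ is not tight, then $n+1$ is tight, $n+13$ is not, $n+14$ is tight, and so $n+2$ is not. By the claim, some $n$ is not tight. Iterating, we see that $n+12$ is not tight either. But then $n+1$ and $n+13$ are both tight, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Proposition~\ref{up3} gives $R(3,\ell)\leq1+2/(\ell-11)$ for $\ell\geq120$. If $\liminf\ell\,(R(3,\ell)-1)<2$, then for some $\lambda>1/2$ there are ternary $(\ell,\lambda\ell)$-spaced words for infinitely many $\ell$. This is impossible by Lemma~\ref{limit} and Proposition~\ref{low3}.
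\end{proof}

\section{Long repetitions over four letters}\label{quat}

Theorem~\ref{four} follows from the two propositions in this section.

\begin{proposition}
For every $\ell\geq1$, there is no $(\ell,\ell+60)$-spaced word over $\Sigma_4$.
\end{proposition}

\begin{proof}
Suppose that there is one, and let $V_i$ be its factor of length $30$ starting at position $i(\ell+30)$. For $i<i'$, the distance from a position of $V_i$ to a position of $V_{i'}$ is at least $\ell$ and less than $(i'-i)(\ell+60)$. So every common factor of $V_i$ and $V_{i'}$ has length less than $i'-i$.

Call $V_i$ \emph{plain} if it contains no fifteenth power of a letter. A plain word has at least two letters, and if it has exactly two letters $a,b$, then it contains $ab$. Suppose that $V_i,V_{i+1},V_{i+2}$ are all plain. Neighbouring words have no common letter, so $V_i$ and $V_{i+2}$ are words over the same two letters. They then share a factor of length $2$, which is impossible.

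Hence at least five of $V_0,\ldots,V_{14}$ are not plain. Two of them contain the fifteenth power of the same letter, a contradiction.
\end{proof}

\begin{proposition}\label{up4}
For every $\ell\geq120$, there is an $(\ell,\ell-11)$-spaced word over $\Sigma_4$.
\end{proposition}

We use the construction of Section~\ref{blocks}, with the following letters.
\[
\begin{array}{c|cccccccccccc}
j\bmod12&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
a_j&0&1&2&3&0&1&2&3&0&1&2&3\\
b_j&1&3&1&0&2&0&3&1&3&2&0&2
\end{array}
\]
Each ordered pair of distinct letters appears once. A pair and its reverse appear at least $5$ columns apart, cyclically. Moving three columns to the right adds $3$ modulo $4$ to both letters.

Block $j$ is \emph{light} if $j\bmod8\in\{2,3,4,5\}$, and \emph{heavy} otherwise. These two classes are as follows, where each $g$ maps its interval onto $[0,1)$.
\[
\begin{array}{c|c|l|c}
\text{class}&\text{interval}&\text{code}&\kappa\\\hline
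\text{light}&[0,2/3)&C_1=(a^2b,\,a^3b)&3/2\\
&[2/3,1)&C_2=(a^2bab,\,a^3bab)&3\\\hline
\text{heavy}&[0,1/3)&C_3=(a^4b,\,a^5b)&3\\
&[1/3,2/3)&C_4=(a^6b,\,a^7b)&3\\
&[2/3,1)&C_5=(a^4bab,\,a^5bab)&3
\end{array}
\]
Take $N=24$ and $j_0=0$, so that (H) holds. End each core as late as possible subject to $|B_j|\leq\ell-3$.

Around the separators $b_1,b_2,b_3$, shown underlined, the word reads
\begin{equation}\label{junctions}
01\underline{3}11,\qquad 13\underline{1}22,\qquad 21\underline{0}33.
\end{equation}
All other junctions are obtained from these by adding a multiple of $3$ to every letter. Thus $W_j=a_jb_jB_ja_j$ if $j\equiv1\pmod3$, and $W_j=b_jB_j$ otherwise. No $W_j$ contains $b_jb_j$ or $b_ja_jb_ja_jb_j$.

\begin{lemma}\label{codes}
Let $r\geq1$. An inner pair with shift $12r$ has $|f|\leq12r-1$, and an anchored pair with shift $12r$ has $|f|\leq12r$.
\end{lemma}

\begin{proof}
We first show that products of bricks from two different codes have no common factor longer than $11$. No pair of consecutive run lengths of $a$ is possible in two different codes, so a common factor has at most two letters $b$. If it has at most one, then it is a factor of $a^5ba^5$. If it has two, then the codes are $C_2,C_5$, or $C_1,C_2$, or $C_3,C_5$. Its length is then at most $9$, $7$, or $9$, respectively.

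If $r$ is odd, then one of any two corresponding blocks is light and the other is heavy. So an inner pair has $|f|\leq11$. A light core and a heavy core have no common suffix longer than $6$ and no common prefix longer than $3$. So an anchored pair has $|f|\leq10$.

Now let $r=2\rho$. For an inner pair, we have $|f|\leq11$ if the two codes differ, or if $f$ avoids $baa$. Otherwise the point following the $b$ in $baa$ is a cut in both occurrences. So we may use (\ref{len}). Comparing bricks shows that each overhang has length at most $7$, and at most $3$ when both blocks concerned use $C_1$.

Every brick has length at most $8\kappa/3$, so Lemma~\ref{transfer} gives $L<12\rho+3$. If $\rho\geq2$, then $|f|\leq1.01L+15\leq24\rho-1$.

If $\rho=1$, then $|\theta_{j+24}-\theta_j|\geq1-\varphi>1/3$, so only bricks of $C_1$ can be paired. There are at most three of them, so $L\leq12$. If $L=0$, then $|f|\leq15$. If $L>0$, then at least one overhang starts in a pair of blocks that both use $C_1$, and $|f|\leq12+1+3+7=23$.
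\end{proof}

\begin{proof}[Proof of Proposition~\ref{up4}]
Let $f$ occur twice at distance $p\geq\ell$. We may assume that $|f|\geq2$.

\textbf{Case I:} $f$ contains an earmark. By (\ref{junctions}), the earmarks are $013$, $312$, $210$, $103$ and their translates. An earmark determines its separator modulo $12$, with one exception up to translation: the word $103$ occurs both at $b_3$ and at $b_6$.

If the pair is anchored with shift divisible by $12$, then we apply Lemma~\ref{codes} and (\ref{dist}). In the exceptional case, one occurrence of $103$ is preceded by $2$ and followed by $3$. The other is preceded by $0$ or $1$ and followed by $2$. So $|f|=3$. The two separators are at least three blocks apart, and hence $p\geq3(\ell-10)-1\geq3(\ell-11)$.

\textbf{Case II:} $f$ contains no earmark, and one of its occurrences lies in no $W_j$. By (\ref{junctions}), up to translation, this occurrence is the factor $10$ ending at a separator $b_j$ with $j\equiv3\pmod{12}$. The other occurrence lies at another such separator, or in some $W_{j'}$ with $j'\equiv0$ or $5\pmod{12}$. In either case $p\geq2(\ell-10)$.

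\textbf{Case III:} the pair is inner, with shift $i$. By (\ref{dist}), it suffices to show that $|f|\leq i-1$.

Suppose first that the two blocks use different sets of letters. Then $f$ is a power of $a_j=a_{j+i}$, so $4$ divides $i$. If $i=4$, then one block is light and $|f|\leq3$. If $i\geq8$, then $|f|\leq7$.

Suppose next that the blocks use the same letters $a,b$ in opposite roles. Then $i\geq5$. The word $f$ avoids $aa$, $bb$, $ababa$ and $babab$, so $|f|\leq4$.

In the remaining case $12$ divides $i$, and Lemma~\ref{codes} applies.
\end{proof}

\section{Conclusion}

We have shown that $\ell\,(R(k,\ell)-1)$ tends to $2$ for $k=3$, and to $1$ for $k=4$. Our results are asymptotic, and do not give the exact value of $R(k,\ell)$ for any particular $\ell$. The proof of the ternary lower bound also gives no rate of convergence.

\begin{problem}
Is $R(3,\ell)=1+2/(\ell+O(1))$? Is $R(4,\ell)=1+1/(\ell+2)$ for all large $\ell$?
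\end{problem}

Lemma~\ref{limit} also yields a bound over two letters. Every word of a binary profile contains $001$ or $110$. If $\lambda>1/3$, then neither of the closed sets $U_{001}$ and $U_{110}$ is the whole line, so they have a common point $t$. The times just after $t+1$ then lie in neither set, which is impossible. Hence $\liminf\ell\,(R(2,\ell)-1)\geq3$. We do not have a matching construction.

\begin{problem}
Does $\ell\,(R(2,\ell)-1)$ tend to $3$?
\end{problem}

\end{document}
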